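\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[a4paper,margin=2cm]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\let\Im\undefined
\DeclareMathOperator{\Im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\Xf}{X_{\mathrm{free}}}
\newcommand{\muf}{\mu_{\mathrm{free}}}
\newcommand{\lmax}{\lambda_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Subordination and fourth moments]{Subordination and Fourth Moments for Gaussian Series with Rank One Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

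\begin{document}

\begin{abstract}
A Gaussian matrix $X=A_0+\sum_i g_iA_i$ has a free model $\Xf$, in which the $g_i$ are replaced by free semicircular variables. We prove that if $A_1,\dots,A_n$ have rank one, then for every mean $A_0$ the expected spectral distribution of $X$ dominates that of $\Xf$ on all functions with nonnegative fourth derivative. This determines the Zolotarev distance between the two distributions exactly and gives two-sided bounds for the largest eigenvalue. In particular the weak variance, which is known not to control intrinsic freeness in general, does control it for rank one coefficients. The main tool is an interpolation by subordination functions, along which the error is an integral against a positive measure. We conclude with examples, among them tight frames and the Anderson model.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Free probability provides a deterministic model for every Gaussian matrix. Let $A_0,\dots,A_n\in M_d(\C)$ be Hermitian, let $g_1,\dots,g_n$ be independent standard Gaussian variables, and let $s_1,\dots,s_n$ be free standard semicircular variables with trace $\tau$. Put
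\[
X=A_0+\sum_{i=1}^n g_iA_i,\qquad \Xf=A_0\otimes1+\sum_{i=1}^nA_i\otimes s_i .
\]
We write $\tr=\frac1d\Tr$, and we denote by $\mu_X$ and $\muf$ the distributions of $X$ and $\Xf$ with respect to $\E\tr$ and $\tr\otimes\tau$. The second one can be computed from a fixed point equation. One therefore wants to know when it describes the first, a phenomenon called \emph{intrinsic freeness}.

The known answers involve the parameters
\[
\sigma^2=\Bigl\|\sum_iA_i^2\Bigr\|,\qquad
\sigma_*^2=\sup_{|x|=|y|=1}\sum_i|x^*A_iy|^2,\qquad
v^2=\sup_{\Tr M^*M=1}\sum_i|\Tr A_iM|^2 ,
\]
where all sums are over $i\ge1$. We assume $\sigma>0$. Bandeira, Boedihardjo and van Handel \cite{BBH} proved that
\begin{equation}\label{eq:BBH}
\E\|X\|\le\|\Xf\|+C\,v^{1/2}\sigma^{1/2}(\log d)^{3/4},
\end{equation}
and a lower bound of the same form was obtained in \cite{BCSH}. The parameter $v$ is often too large. It had been conjectured that the \emph{weak variance} $\sigma_*$ suffices, in the form $\E\|X\|\lesssim\sigma+\sigma_*\sqrt{\log d}$ for $A_0=0$, see \cite{Bandeira}. Tropp \cite{Tropp} proposed to measure instead the size of the crossing terms $\sum_{i,j}A_iU_1A_jU_2A_iU_3A_j$, uniformly over unitaries $U_k$. It is shown in \cite[Section~8]{BBH} that neither parameter works for arbitrary coefficients, and the problem of finding the right one is left open there.

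In the present paper we solve this problem for coefficients of rank one, $A_i=\pm u_iu_i^*$. Such series describe random potentials, Laplacians with random weights, and the symmetrized form of sample covariance matrices. The only property we need is the identity
\begin{equation}\label{eq:S}
\sum_iA_iMA_i=\sum_iA_i\Tr(A_iM)\qquad\text{for all }M\in M_d(\C),
\end{equation}
which for rank one matrices holds term by term. When \eqref{eq:S} holds we say that $X$ has \emph{symmetric covariance}. Taking $M=I$ shows that then $v^2\ge\tr\sum_iA_i^2$. So if $\sum_iA_i^2$ is scalar, we have $v\ge\sigma$, and \eqref{eq:BBH} does not detect freeness at all.

The relevant quantity turns out to be the plain crossing term
\[
W=\sum_{i,j}A_iA_jA_iA_j,\qquad w=\|W\|^{1/4},
\]
with no unitaries inserted. Our results are the following.
\begin{enumerate}[(i)]
\item The error of the free model has a sign.
\item Its size is determined by $\tr W$, whatever the mean $A_0$.
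\item The largest eigenvalue agrees with the free prediction up to $w$ times a power of $\log d$.
\item For rank one coefficients, $w/\sigma$ is small if and only if $\sigma_*/\sigma$ is small.
\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that $X$ has symmetric covariance. Then
\[
k(x)=\frac16\int(y-x)_+^3\,d(\mu_X-\muf)(y)
\]
is nonnegative and has integral $\frac1{24}\tr W$. For every $f\in C^4(\R)$ whose fourth derivative is nonnegative or bounded,
\begin{equation}\label{eq:main}
\int f\,d\mu_X=\int f\,d\muf+\int f^{(4)}(x)\,k(x)\,dx .
\end{equation}
In particular $\int f\,d\mu_X\ge\int f\,d\muf$ whenever $f^{(4)}\ge0$. Moreover, for all $\theta\in\R$,
\begin{equation}\label{eq:laplace}
\int e^{\theta x}d\muf\le\int e^{\theta x}d\mu_X\le e^{\theta^4w^4/24}\int e^{\theta x}d\muf .
\end{equation}
\end{theorem}

Thus intrinsic freeness obeys a fourth moment theorem, in the spirit of \cite{NP,KNPS}.

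\begin{corollary}\label{cor:fourth}
If $X$ has symmetric covariance, then
\[
\sup_{\|f^{(4)}\|_\infty\le1}\Bigl|\int f\,d(\mu_X-\muf)\Bigr|
=\frac1{24}\int x^4\,d(\mu_X-\muf)=\frac{\tr W}{24}.
\]
Along a sequence of such matrices with $\|A_0\|+\sigma$ bounded, $\mu_X-\muf$ tends weakly to zero if and only if $\tr W\to0$.
\end{corollary}

The two inequalities in Theorem~\ref{thm:main} also locate the edge of the spectrum.

\begin{theorem}\label{thm:edge}
If $X$ has symmetric covariance, then
\[
-\sigma_*\bigl(7+4\sqrt{\log d}\,\bigr)\le\E\lmax(X)-\lmax(\Xf)\le w\,(\log d)^{3/4},
\]
and $\sigma_*\le w\le\sigma$. If the coefficients have rank one, then $w\le\sigma^{3/4}\sigma_*^{1/4}$.
\end{theorem}

\begin{corollary}\label{cor:signs}
Let $u_1,\dots,u_n\in\C^d$ and $A_i=u_iu_i^*$. Let $\xi_i$ be independent real random variables with $\E e^{s\xi_i}\le e^{s^2/2}$ for all $s\in\R$, for instance random signs. Then
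\[
\E\Bigl\|\sum_i\xi_iu_iu_i^*\Bigr\|\le2\sigma+\sigma^{3/4}\sigma_*^{1/4}(\log2d)^{3/4}.
\]
\end{corollary}

This removes the factor $\sqrt{\log d}$ from the Khintchine bound used by Rudelson \cite{Rudelson} as soon as $\sigma_*(\log 2d)^3\lesssim\sigma$. We stress what is not proved. The upper bound has a larger power of the logarithm than the conjecture of \cite{Bandeira}, and we do not know whether that conjecture holds as stated for rank one coefficients. The problem for arbitrary coefficients remains open, and Theorem~\ref{thm:main} is false for them (Example~\ref{ex:pauli}).

The order defined by $f^{(4)}\ge0$ was brought into free probability by Hein\"avaara \cite{Heinavaara}, who proved that $\mu*\nu$ dominates $\mu\boxplus\nu$ in this order. Soong \cite{Soong} used subordination to show that free convolution preserves it. These theorems concern summands which either commute or are free, and so do not apply to $X$. Interpolating between $X$ and its free model, and reducing the error to crossing terms by a Gaussian covariance identity, is the strategy of \cite{BBH}. There the crossing terms are estimated in absolute value. We carry out the interpolation with the subordination functions of Biane and Voiculescu \cite{Biane,Voiculescu}, and find that under \eqref{eq:S} the crossing terms form a positive measure.

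Section~\ref{sec:prelim} collects the facts we need and contains the positivity lemma. In Section~\ref{sec:sub} we construct the interpolation and compute its derivative. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main} and Theorem~\ref{thm:edge} in Section~\ref{sec:edge}. Section~\ref{sec:examples} is devoted to examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrix valued Cauchy transforms}
Let $\cG$ be the set of analytic maps $G:\C^+\to M_d(\C)$ with $\Im G\le0$ and $iyG(iy)\to I$ as $y\to\infty$. By the matrix Nevanlinna theorem \cite{GT}, these are exactly the functions
\[
G(z)=\int\frac{dP(x)}{z-x},
\]
where $P$ is a measure with positive semidefinite values and $P(\R)=I$.

Put $\cS(M)=\sum_iA_iMA_i$. This map is completely positive, has norm $\sigma^2$, and satisfies $\tr(M\cS(N))=\tr(\cS(M)N)$. If $H$ is Hermitian, $c\ge0$ and $G\in\cG$, then $\Im(z-H-c\,\cS(G(z)))\ge\Im z$. It follows that
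\begin{equation}\label{eq:closed}
(z-H-c\,\cS(G(z)))^{-1}\in\cG ,
\end{equation}
and that this inverse has norm at most $1/\Im z$.

\subsection{The free model}
We realize $s_i=\ell_i+\ell_i^*$ with the creation operators on the full Fock space. Then $\Xf=A_0+L+L^*$, where $L=\sum_iA_i\otimes\ell_i$ and $L^*ML=\cS(M)$ for $M\in M_d(\C)$. In particular $\|\Xf\|\le\|A_0\|+2\sigma$. The function $G(z)=(\mathrm{id}\otimes\tau)(z-\Xf)^{-1}$ belongs to $\cG$ and satisfies the Dyson equation
\begin{equation}\label{eq:dyson}
G(z)=(z-A_0-\cS(G(z)))^{-1},
\end{equation}
see \cite{Lehner,HT}.

\subsection{Gaussian covariances}
Let $g'$ be an independent copy of $g=(g_1,\dots,g_n)$ and put $g^\rho=\rho g+\sqrt{1-\rho^2}\,g'$. For smooth $F,K:\R^n\to\C$ which are bounded together with their gradients, we have the standard identity (see \cite[Section~4]{BBH})
\begin{equation}\label{eq:cov}
\E[F(g)K(g)]-\E F(g)\,\E K(g)=\int_0^1\sum_j\E\bigl[\partial_jF(g)\,\partial_jK(g^\rho)\bigr]\,d\rho .
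\end{equation}

\subsection{Symmetric covariances}
Let $C=\sum_iA_i\otimes A_i$, and let $\Pi$ be the flip of $\C^d\otimes\C^d$, so that $\Tr((M\otimes N)\Pi)=\Tr(MN)$. Then
\[
\Tr\bigl(C(M\otimes N)\bigr)=\sum_i\Tr(A_iM)\Tr(A_iN),\qquad
\Tr\bigl(\Pi C(M\otimes N)\bigr)=\sum_i\Tr(A_iMA_iN).
\]
Hence \eqref{eq:S} is equivalent to $\Pi C=C$.

\begin{lemma}\label{lem:pos}
Suppose that $X$ has symmetric covariance.
\begin{enumerate}[(i)]
\item For positive semidefinite $P_1,\dots,P_4$ we have
$\sum_{i,j}\Tr(A_iP_1A_jP_2A_iP_3A_jP_4)\ge0$.
\item We have $W\ge0$ and $\sigma_*\le w\le\sigma\le\sqrt d\,\sigma_*$.
\item If the coefficients have rank one, then $w^4\le\sigma^3\sigma_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum equals $\Tr\bigl(C(P_1\otimes P_3)C(P_2\otimes P_4)\Pi\bigr)$. Since $\Pi C=C$, the flip can be dropped. What remains is the trace of the product of the positive semidefinite matrices $C(P_1\otimes P_3)C$ and $P_2\otimes P_4$.

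(ii) By \eqref{eq:S},
\[
W=\sum_j\cS(A_j)A_j=\sum_{i,j}A_iA_j\Tr(A_iA_j)=(\mathrm{id}\otimes\Tr)(C^2)\ge0 .
\]
Again by \eqref{eq:S}, $\sum_i|x^*A_iy|^2=\sum_i(x^*A_ix)(y^*A_iy)$. By the Cauchy--Schwarz inequality, $\sigma_*^2$ is therefore the supremum of $(x\otimes x)^*C(x\otimes x)$ over unit vectors. As $x^*Wx\ge|C(x\otimes x)|^2$, we get $\sigma_*\le w$.

The Kadison--Schwarz inequality gives $\sum_j\cS(A_j)^2\le\sigma^2\cS(\sum_jA_j^2)\le\sigma^6$. Writing $W$ as the product of the row $(\cS(A_j))_j$ and the column $(A_j)_j$, we obtain $\|W\|\le\sigma^4$. Finally, for a unit vector $y$ and an orthonormal basis $(e_b)$ we have $\sum_i|A_iy|^2=\sum_b\sum_i|e_b^*A_iy|^2\le d\sigma_*^2$.

(iii) Let $A_i=\pm u_iu_i^*$ with $u_i\ne0$ and $\gamma_{ij}=u_i^*u_j$. Then
\begin{equation}\label{eq:Wrank1}
W=\sum_{i,j}\gamma_{ij}|\gamma_{ij}|^2\,u_iu_j^* .
\end{equation}
Fix a unit vector $x$ and put $a_i=|u_i^*x|$. Since $2a_ia_j\le a_i^2|u_j|/|u_i|+a_j^2|u_i|/|u_j|$,
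\[
x^*Wx\le\sum_i\frac{a_i^2}{|u_i|}\sum_j|\gamma_{ij}|^3|u_j| .
\]
Now $\sum_j|\gamma_{ij}|^4\le\sigma_*^2|u_i|^4$ and $\sum_j|\gamma_{ij}|^2|u_j|^2\le\sigma^2|u_i|^2$, so the inner sum is at most $\sigma\sigma_*|u_i|^3$. Thus $x^*Wx\le\sigma\sigma_*\sum_ia_i^2|u_i|^2\le\sigma^3\sigma_*$.
\end{proof}

\section{Subordination between the two models}\label{sec:sub}

In this section the covariance is arbitrary. We write $Y(g)=\sum_ig_iA_i$.

\subsection{The interpolating family}
The idea is to keep a fraction $t$ of the variance Gaussian and to make the rest free. Conditioning the resolvent on the Gaussian part then gives a resolvent at a matrix valued argument $\omega_t(z)$. We construct these objects directly from their fixed point equation.

\begin{proposition}\label{prop:family}
For each $t\in[0,1]$ there is a unique $G_t\in\cG$ such that
\[
G_t(z)=\E\,R_t(z,g),
\]
where
\[
R_t(z,g)=\bigl(\omega_t(z)-A_0-\sqrt t\,Y(g)\bigr)^{-1},\qquad
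\omega_t(z)=z-(1-t)\cS(G_t(z)).
\]
For $\Im z>2\sigma$, the map $t\mapsto G_t(z)$ is continuous on $[0,1]$ and smooth on $(0,1)$. Each $R_t(\cdot,g)$ belongs to $\cG$.
\end{proposition}

\begin{proof}
Consider the map
\[
\Phi_{t,z}(G)=\E\bigl(z-(1-t)\cS(G)-A_0-\sqrt t\,Y(g)\bigr)^{-1}
\]
on the matrices with $\Im G\le0$. By the resolvent identity its Lipschitz constant is at most $\sigma^2/(\Im z)^2$, which is below $1/4$ when $\Im z>2\sigma$. This proves uniqueness.

Iterate $\Phi_{t,z}$ starting from $z^{-1}I$. By \eqref{eq:closed} and dominated convergence all iterates lie in $\cG$, and they are bounded by $1/\Im z$. They converge for $\Im z>2\sigma$, hence on $\C^+$ by Vitali's theorem. The limit $G_t$ satisfies the equation, and the equation implies $iyG_t(iy)\to I$. Near the fixed point, $\Phi_{t,z}(G)$ is smooth in $(\sqrt t,z,G)$, so the implicit function theorem gives the regularity in $t$. The last claim is \eqref{eq:closed}.
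\end{proof}

Let $P_{t,g}$ and $P_t$ be the matrix valued measures representing $R_t(\cdot,g)$ and $G_t$, and put $\mu_t=\tr P_t$. Then $P_t=\E P_{t,g}$. The measure $P_{t,g}$ depends weakly continuously on $(t,g)$, because its Cauchy transform is continuous in these variables. This ensures the measurability needed below. By \eqref{eq:dyson} and uniqueness,
\[
\mu_0=\muf,\qquad \mu_1=\mu_X .
\]

\subsection{A formula for the derivative}
For $\Im z>2\sigma$ define
\[
U_t(z)=\E\tr\log\bigl(\omega_t(z)-A_0-\sqrt t\,Y(g)\bigr)+\frac{1-t}2\tr\bigl(G_t(z)\,\cS(G_t(z))\bigr).
\]
The argument of the logarithm has its spectrum in $\C^+$, and we use the principal branch. We also define a complex measure $\Theta_t$ on $\R^4$ by
\[
\Theta_t(B_1\times\dots\times B_4)=\int_0^1\E\sum_{i,j}\tr\bigl(A_iP_{t,g}(B_1)A_jP_{t,g}(B_2)A_iP_{t,g^\rho}(B_3)A_jP_{t,g^\rho}(B_4)\bigr)\,d\rho .
\]
Expanding the trace in matrix entries shows that $\Theta_t$ is an average of finite sums of product measures, so it is well defined.

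\begin{lemma}\label{lem:derivative}
For $\Im z>2\sigma$ and $0<t<1$,
\[
\partial_zU_t(z)=\tr G_t(z),\qquad
\partial_tU_t(z)=-\frac t2\int\frac{d\Theta_t(x_1,\dots,x_4)}{(z-x_1)(z-x_2)(z-x_3)(z-x_4)} .
\]
\end{lemma}

\begin{proof}
Abbreviate $G=G_t(z)$, $R=R_t(z,g)$ and $\tilde R=R_t(z,g^\rho)$. A variation $\dot G$ of $G$ changes the expression defining $U_t$ by
\[
-(1-t)\,\E\tr\bigl(R\,\cS(\dot G)\bigr)+(1-t)\tr\bigl(G\,\cS(\dot G)\bigr)=0 .
\]
We may therefore hold $G$ fixed when differentiating. This gives the first formula, and
\[
\partial_tU_t=-\frac1{2\sqrt t}\,\E\tr(RY)+\frac12\tr(G\,\cS(G)).
\]
Since $\omega_t$ is deterministic, $\partial R/\partial g_j=\sqrt t\,RA_jR$. Gaussian integration by parts yields $\E\tr(RY)=\sqrt t\,\E\tr(R\,\cS(R))$, so that
\[
\partial_tU_t=-\frac12\sum_i\bigl(\E\tr(A_iRA_iR)-\tr(A_iGA_iG)\bigr).
\]
As $G=\E R$, the bracket is a sum of covariances of entries of $R$. By \eqref{eq:cov} it equals
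\[
t\int_0^1\sum_j\E\tr\bigl(A_i\,RA_jR\,A_i\,\tilde RA_j\tilde R\bigr)\,d\rho .
\]
It remains to insert the integral representations of the four resolvents.
\end{proof}

\section{Comparison of the distributions}\label{sec:main}

From now on $X$ has symmetric covariance. We prove Theorem~\ref{thm:main} in three steps, the first of which describes the whole interpolation.

\begin{proposition}\label{prop:nu}
There are positive measures $\nu_t$ on $\R$, of mass $\frac t{12}\tr W$, with the following properties.
\begin{enumerate}[(i)]
\item With $N_t=\int_0^t\nu_r\,dr$ we have
\[
\int f\,d(\mu_t-\mu_0)=\int f^{(4)}\,dN_t\qquad\text{for }f\in C_c^\infty(\R).
\]
\item For every convex $h\ge0$ we have $\int h\,d\nu_t\le\frac{t\,w^4}{12}\int h\,d\mu_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pos}(i), $\Theta_t$ is nonnegative on boxes, and hence is a positive measure. Taking three of the sets $B_m$ equal to $\R$ shows that each of its four marginals is $\tr(WP_t(\cdot))$. So the mass of $\Theta_t$ is $\tr W$, and every marginal is at most $w^4\mu_t$.

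Let $dp$ be the uniform probability measure on the simplex $\{p\in\R_+^4:\sum p_m=1\}$. Define $\nu_t$ as the image of $\frac t{12}\,dp\otimes\Theta_t$ under $(p,x)\mapsto\sum p_mx_m$. Property (ii) follows from $h(\sum p_mx_m)\le\sum p_mh(x_m)$ and the bound on the marginals.

The Hermite--Genocchi formula gives
\[
\prod_{m=1}^4\frac1{z-x_m}=\int\frac{dp}{(z-\sum p_mx_m)^4}.
\]
By Lemma~\ref{lem:derivative} we thus have $U_t(z)-U_0(z)=-6\int(z-x)^{-4}dN_t(x)$. Differentiation in $z$ gives
\[
\int\frac{d(\mu_t-\mu_0)(x)}{z-x}=\frac{d^4}{dz^4}\int\frac{dN_t(x)}{z-x},
\]
first for $\Im z>2\sigma$ and then on $\C^+$ by analytic continuation. Take imaginary parts at $z=a+i\eta$, integrate against $f(a)$, integrate by parts four times and let $\eta\downarrow0$. This proves (i).
\end{proof}

\begin{proposition}\label{prop:k}
The measure $N_1$ has density $k$ and has finite exponential moments of all orders. Identity \eqref{eq:main} holds.
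\end{proposition}

\begin{proof}
The measure $\mu_0$ is compactly supported, and $\mu_1$ has finite exponential moments of all orders. Besides $k$, consider
\[
k_-(x)=\frac16\int(x-y)_+^3\,d(\mu_1-\mu_0)(y).
\]
The distributions $k$, $k_-$ and $N_1$ all have fourth derivative $\mu_1-\mu_0$, so they differ by polynomials. The measure $N_1$ is finite, while $k$ decays faster than every exponential at $+\infty$ and $k_-$ does so at $-\infty$. The polynomials must therefore vanish, and $N_1=k\,dx=k_-\,dx$. In particular $k\ge0$, and $\int k=\int_0^1\frac t{12}\tr W\,dt=\frac1{24}\tr W$.

The equality $k=k_-$ says that $\int(y-x)^3d(\mu_1-\mu_0)(y)=0$ for all $x$. So the two measures agree on cubic polynomials. By Taylor's formula, $f(y)$ is a cubic polynomial plus
\[
\frac16\int_0^\infty f^{(4)}(x)(y-x)_+^3\,dx+\frac16\int_{-\infty}^0f^{(4)}(x)(x-y)_+^3\,dx .
\]
Integrating against $\mu_1$ and $\mu_0$ gives \eqref{eq:main}. Here we use Fubini's theorem if $f^{(4)}$ is bounded, and Tonelli's theorem if $f^{(4)}\ge0$. In the latter case both sides may be $+\infty$.
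\end{proof}

\begin{proposition}
The inequalities \eqref{eq:laplace} hold.
\end{proposition}

\begin{proof}
The first is \eqref{eq:main} for $f(x)=e^{\theta x}$. For the second put $M_t=\int e^{\theta x}d\mu_t$. Apply Proposition~\ref{prop:nu}(i) to $e^{\theta x}\chi(x/a)$, where $\chi\in C_c^\infty$ is even, equal to $1$ near $0$ and nonincreasing on $\R_+$, and let $a\to\infty$. We use monotone convergence for $\mu_t$, and dominated convergence for $N_t\le N_1$. The result is
\[
M_t=M_0+\theta^4\int e^{\theta x}\,dN_t ,
\]
so $M_t$ is finite and nondecreasing in $t$. By Proposition~\ref{prop:nu}(ii),
\[
M_t\le M_0+\frac{\theta^4w^4}{12}\int_0^trM_r\,dr .
\]
Gronwall's lemma gives $M_1\le e^{\theta^4w^4/24}M_0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:fourth}]
By \eqref{eq:main} and $k\ge0$, the supremum is $\int k$ and is attained at $x^4/24$. If $\|A_0\|+\sigma$ is bounded, then by \eqref{eq:laplace} and $w\le\sigma$ all the measures have uniformly bounded exponential moments. Hence they are tight and $x^4$ is uniformly integrable. Weak convergence of $\mu_X-\muf$ to zero therefore forces $\tr W\to0$. Conversely, $\tr W\to0$ gives convergence on $C_c^\infty$, which suffices by tightness.
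\end{proof}

\section{The edge of the spectrum}\label{sec:edge}

To use the domination near the edge, we must know that $\muf$ has enough mass there. A bound of this kind is obtained in \cite{BCSH} from ultracontractivity. We derive one from the factorization of $z-\Xf$ on Fock space, as used in \cite{Lehner}.

\begin{lemma}\label{lem:mass}
If $\lambda$ belongs to the spectrum of $\Xf$ and $0<\varepsilon\le\sigma$, then
\[
\muf([\lambda-\varepsilon,\lambda+\varepsilon])\ge\frac1{160^2\,d}\Bigl(\frac\varepsilon\sigma\Bigr)^{12}.
\]
\end{lemma}

\begin{proof}
Let $z=\lambda+i\eta$ and $G=G_0(z)$, and put
\[
V=-\frac{\Im G}\eta=\int\frac{dP_0(x)}{|z-x|^2},\qquad \Omega=I+\cS(V),\qquad K=\|\Omega\|\le1+\sigma^2\|V\| .
\]
Taking imaginary parts in \eqref{eq:dyson} gives $V=G^*\Omega G=G\Omega G^*$. In particular $\|G\|^2\le\|V\|$. Equation \eqref{eq:dyson} also gives
\[
z-\Xf=(1-L^*G)\,G^{-1}\,(1-GL).
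\]

The positive map $\Psi(M)=\cS(G^*MG)$ satisfies $\Psi(\Omega)=\Omega-I\le(1-1/K)\Omega$. Hence
\[
\|(GL)^m\|^2=\|\Psi^m(I)\|\le\|\Psi^m(\Omega)\|\le K(1-1/K)^m ,
\]
and summing the Neumann series gives $\|(1-GL)^{-1}\|\le2K^{3/2}$. The same argument with $G^*$ in place of $G$ bounds $(1-L^*G)^{-1}$. Since $\lambda$ is in the spectrum,
\[
\eta^{-1}=\|(z-\Xf)^{-1}\|\le4\,(1+\sigma^2\|V\|)^3\,\|V\|^{1/2}.
\]

Choose $\eta=\varepsilon^7/(160\sigma^6)$. If $\|V\|\le2\varepsilon^{-2}$, the right side is at most $108\sqrt2\,\sigma^6\varepsilon^{-7}<\eta^{-1}$, a contradiction. So $\|V\|>2\varepsilon^{-2}$. On the other hand,
\[
V\le\varepsilon^{-2}I+\eta^{-2}P_0([\lambda-\varepsilon,\lambda+\varepsilon]).
\]
Therefore $\|P_0([\lambda-\varepsilon,\lambda+\varepsilon])\|\ge\eta^2/\varepsilon^2$, and we take the normalized trace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
The relations between the parameters are in Lemma~\ref{lem:pos}. Put $\lambda=\lmax(\Xf)$. By Jensen's inequality and \eqref{eq:laplace}, for $\theta>0$,
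\[
\E\lmax(X)\le\frac1\theta\log\E\Tr e^{\theta X}\le\lambda+\frac{\log d}\theta+\frac{\theta^3w^4}{24}.
\]
The infimum over $\theta$ of the last two terms is $\frac43\,8^{-1/4}w(\log d)^{3/4}$. This proves the upper bound.

For the lower bound let $a=\lambda-2\sigma_*$, and apply Lemma~\ref{lem:mass} with $\varepsilon=\sigma_*\ge\sigma/\sqrt d$. Since $k(a)\ge0$,
\[
\E(\lmax(X)-a)_+^3\ge\int(x-a)_+^3\,d\mu_X\ge\int(x-a)_+^3\,d\muf\ge\frac{\sigma_*^3}{160^2d^7}.
\]
Write $\E\lmax(X)=a-r\sigma_*$. We may assume $r\ge0$. The function $g\mapsto\lmax(X)$ is $\sigma_*$-Lipschitz, so Gaussian concentration gives
\[
\E(\lmax(X)-a)_+^3\le\sigma_*^3\int_0^\infty3s^2e^{-(r+s)^2/2}\,ds\le4\sigma_*^3e^{-r^2/2}.
\]
Thus $r^2\le2\log(4\cdot160^2)+14\log d$, which implies $r\le5+4\sqrt{\log d}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:signs}]
By Stahl's theorem \cite{Stahl}, for Hermitian $H$ and $A$ the function $s\mapsto\Tr e^{H+sA}$ has the form $\int e^{sx}d\rho(x)$ with a compactly supported positive measure $\rho$. Hence $\E\Tr e^{H+\xi_iA}\le\E\Tr e^{H+g_iA}$. Replacing the $\xi_i$ by the $g_i$ one at a time, we see that $Z=\sum_i\xi_iA_i$ satisfies $\E\Tr e^{\theta Z}\le\E\Tr e^{\theta X}$ for all real $\theta$, where $A_0=0$. By \eqref{eq:laplace} and $\|\Xf\|\le2\sigma$, for $\theta>0$,
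\[
\E e^{\theta\|Z\|}\le\E\Tr\bigl(e^{\theta Z}+e^{-\theta Z}\bigr)\le2d\,e^{2\sigma\theta+\theta^4w^4/24}.
\]
Optimize over $\theta$ as above and use Lemma~\ref{lem:pos}(iii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Example: Tight frames}
Our first example is a family for which $v\ge\sigma$.

\begin{example}
Let $u_1,\dots,u_n$ be unit vectors in $\C^d$ with $\sum_iu_iu_i^*=\frac ndI$, and let
\[
X=\sqrt{d/n}\,\sum_ig_iu_iu_i^* .
\]
Then $\cS(I)=I$. So \eqref{eq:dyson} has a scalar solution, and $\muf$ is the standard semicircle law. By \eqref{eq:Wrank1},
\[
\tr W=\frac d{n^2}\sum_{i,j}|u_i^*u_j|^4 .
\]
Corollary~\ref{cor:fourth} says that $\mu_X$ converges to the semicircle law if and only if this quantity tends to zero.

Let $\gamma=\max_{i\ne j}|u_i^*u_j|$. Since $\sum_j|u_i^*u_j|^2=n/d$, we have $\sum_j|u_i^*u_j|^3\le1+\gamma n/d$. The Schur test applied to \eqref{eq:Wrank1} gives $w^4\le d/n+\gamma$. By Theorem~\ref{thm:edge}, $\E\lmax(X)\to2$ whenever $(d/n+\gamma)(\log 2d)^3\to0$.
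\end{example}

\subsection{Example: The Anderson model}
Let $\Delta$ be the adjacency operator of $\mathbb Z^m$, with spectral measure $\mu_\Delta$. Let $\mu_H$ be the density of states of $H=\Delta+\kappa\sum_xg_xe_xe_x^*$. The self-consistent Born approximation replaces $\mu_H$ by $\mu_\Delta\boxplus\gamma_\kappa$, where $\gamma_\kappa$ is the semicircle law of variance $\kappa^2$, see \cite{NS}. This approximation is a rigorous bound in every dimension and at every disorder.

\begin{example}
We claim that
\[
\int f\,d\mu_H\ge\int f\,d(\mu_\Delta\boxplus\gamma_\kappa)\qquad\text{whenever }f^{(4)}\ge0,
\]
and that the Zolotarev distance of Corollary~\ref{cor:fourth} between the two measures is exactly $\kappa^4/24$.

Consider first the same model on a discrete torus of side $l$, with adjacency matrix $\Delta_l$. Here $\cS(M)$ is $\kappa^2$ times the diagonal part of $M$, and $W=\kappa^4I$. Let $b(z)$ be the Cauchy transform of $\mu_{\Delta_l}\boxplus\gamma_\kappa$. By subordination, $b(z)=\tr(z-\kappa^2b(z)-\Delta_l)^{-1}$. This resolvent has constant diagonal, so it solves \eqref{eq:dyson}. Hence $\muf=\mu_{\Delta_l}\boxplus\gamma_\kappa$.

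As $l\to\infty$, each moment of $\mu_X$ and of $\muf$ is eventually equal to that of $\mu_H$ and of $\mu_\Delta\boxplus\gamma_\kappa$, respectively. The exponential moments are uniformly bounded by \eqref{eq:laplace}. So the functions $k$ converge pointwise and their limit is nonnegative. The limiting measures have the same first three moments, and their fourth moments differ by $\kappa^4$. Taylor's formula, as in Proposition~\ref{prop:k}, proves the claim.
\end{example}

\subsection{Example: Pauli matrices}
Some hypothesis on the covariance is necessary.

\begin{example}\label{ex:pauli}
For any covariance, Wick's formula shows that the fourth moments of $\mu_X$ and $\muf$ differ by $\tr W$. Take $d=2$ and $A_0=0$. If $A_1,A_2,A_3$ are the three Pauli matrices, then $W=-3I$, so the domination fails for $f(x)=x^4$. If only two Pauli matrices are used, then $W=0$. But $\mu_X$ has unbounded support and $\muf$ does not. So Corollary~\ref{cor:fourth} and the upper bound in \eqref{eq:laplace} fail as well.
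\end{example}

\begin{thebibliography}{99}

\bibitem{Bandeira} A.~S. Bandeira, \emph{Ten lectures and forty-two open problems in the mathematics of data science}, lecture notes, 2016.

\bibitem{BBH} A.~S. Bandeira, M.~T. Boedihardjo and R.~van Handel, Matrix concentration inequalities and free probability, \emph{Invent. Math.} 234 (2023), 419--487.

\bibitem{BCSH} A.~S. Bandeira, G.~Cipolloni, D.~Schr\"oder and R.~van Handel, Matrix concentration inequalities and free probability II. Two-sided bounds and applications, arXiv:2406.11453.

\bibitem{Biane} P.~Biane, Processes with free increments, \emph{Math. Z.} 227 (1998), 143--174.

\bibitem{GT} F.~Gesztesy and E.~Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} 218 (2000), 61--138.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, \emph{Ann. of Math.} 162 (2005), 711--775.

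\bibitem{Heinavaara} O.~Hein\"avaara, Convolution comparison measures, arXiv:2602.10373.

\bibitem{KNPS} T.~Kemp, I.~Nourdin, G.~Peccati and R.~Speicher, Wigner chaos and the fourth moment, \emph{Ann. Probab.} 40 (2012), 1577--1635.

\bibitem{Lehner} F.~Lehner, Computing norms of free operators with matrix coefficients, \emph{Amer. J. Math.} 121 (1999), 453--486.

\bibitem{NS} P.~Neu and R.~Speicher, Rigorous mean-field model for coherent-potential approximation: Anderson model with free random variables, \emph{J. Stat. Phys.} 80 (1995), 1279--1308.

\bibitem{NP} D.~Nualart and G.~Peccati, Central limit theorems for sequences of multiple stochastic integrals, \emph{Ann. Probab.} 33 (2005), 177--193.

\bibitem{Rudelson} M.~Rudelson, Random vectors in the isotropic position, \emph{J. Funct. Anal.} 164 (1999), 60--72.

\bibitem{Soong} C.-X. Soong, Higher-order convex orders under free additive convolution, arXiv:2609.35901.

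\bibitem{Stahl} H.~R. Stahl, Proof of the BMV conjecture, \emph{Acta Math.} 211 (2013), 255--290.

\bibitem{Tropp} J.~A. Tropp, Second-order matrix concentration inequalities, \emph{Appl. Comput. Harmon. Anal.} 44 (2018), 700--736.

\bibitem{Voiculescu} D.~Voiculescu, The coalgebra of the free difference quotient and free probability, \emph{Int. Math. Res. Not.} (2000), 79--106.

\end{thebibliography}

\end{document}
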